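\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Discrete tomography with directions in general position]
{Uniqueness in three-dimensional discrete tomography with directions in
general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determination of the convex subsets of a Delone set
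$\varLambda\subset\R^3$ by $X$-rays in directions no three of which
are coplanar. We show that there is an absolute constant
$\varepsilon>0$ such that the $X$-rays in any $\varepsilon$-dense set
of directions determine the convex subsets of every subset of $\R^3$.
Consequently, for every Delone set $\varLambda\subset\R^3$, a bounded
number of prescribed $\varLambda$-directions in general position
suffices, with no restriction on the size or shape of the convex sets.
For $\varLambda=\Z^3$, this settles the three-dimensional case of an
existence problem stated by Alpers and Gritzmann.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In {\em discrete tomography}, one wants to recover a finite point set
from its {\em $X$-rays}, which count its points on the lines parallel
to a few given directions. The motivating examples are the atomic
positions in a crystal or a quasicrystal. These are modelled by finite
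subsets of a Delone set $\varLambda\subset\R^3$, and the directions of
interest are the {\em $\varLambda$-directions}, those of the non-zero
vectors in $\varLambda-\varLambda$. Finitely many such $X$-rays cannot
distinguish all finite subsets of a lattice. The central uniqueness
results of the subject therefore concern the {\em convex subsets} of
$\varLambda$.

In the plane, these are well understood. Building on the work of
Gardner and McMullen~\cite{GM} on convex bodies, Gardner and
Gritzmann~\cite{GG} proved that the convex subsets of $\Z^2$ are
determined by the $X$-rays in four suitable lattice directions, and
also by those in any seven. Huck~\cite{H1} extended the first statement
to algebraic Delone sets, among them the cyclotomic model sets, and
Huck and Spie\ss~\cite{HS} extended the second. All of these proofs
reduce the question to the existence of a {\em $U$-polygon} and then
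exclude such polygons by the arithmetic of cyclotomic fields.

The corresponding results in space, for lattices~\cite{GG} and for
icosahedral model sets~\cite{H2}, use coplanar directions and apply the
planar theory slice by slice. This is impossible for directions in {\em
general position}. Alpers and Gritzmann~\cite[Problem~2]{AG} ask
whether, for $d\geq 3$, there is any finite set of lattice directions
in general position whose $X$-rays determine the convex subsets of
$\Z^d$. For related questions on convex bodies, see~\cite[Ch.~2]{G}.

We give an affirmative answer for $d=3$, for all Delone sets at once;
cf.~Theorem~\ref{delone}. The reason is geometric. In space, {\em
every} sufficiently dense set of directions determines the convex
subsets of {\em every} point set; cf.~Theorem~\ref{main}. This has no
planar counterpart, since the edge directions of a regular polygon with
many vertices are very dense and fail to distinguish the two classes of
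alternate vertices. In particular, there are sets of directions in
space that give uniqueness even if they can only be prescribed with
finite precision.

As in~\cite{GM,GG}, two convex sets with the same $X$-rays give rise to
one involution of their symmetric difference for each direction. We
suppose that such pairs exist for denser and denser sets of directions
and study their rescaled limits. These limits are pieces of quadrics;
cf.~Lemma~\ref{quadric}. If the quadric is curved in two directions,
iterated commutators produce infinitely many points in a finite set;
cf.~Proposition~\ref{curved}. The idea is that of the Zassenhaus lemma,
as used for groups of local diffeomorphisms by Ghys~\cite{Gh},
Nakai~\cite{Na} and Loray and Rebelo~\cite{LR}. Here, convexity has to
take the place of smoothness. What remains are long and thin sets that
look like a quadratic cone at many consecutive scales. The aperture of
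this cone has to change eventually, and we show that it cannot;
cf.~Proposition~\ref{nolowest}. This step combines a distortion
estimate in the manner of Denjoy~\cite{De} with an extremal argument
that is reminiscent of Shimizu's lemma~\cite{Sh}. Since the proof uses
compactness, it gives no explicit number of directions.

\section{Preliminaries and Notation}\label{prelim}

The open ball of radius $r$ about $x$ is denoted by $B_r(x)$. A {\em
direction} is a unit vector, and we do not distinguish it from its
non-zero multiples. A set $U$ of directions in $\R^3$ is {\em
$\varepsilon$-dense} if every unit vector lies within distance
$\varepsilon$ of $U\cup(-U)$. It is in {\em general position} if any
three of its elements are linearly independent. A set
$\varLambda\subset\R^3$ is a {\em Delone set} if it is uniformly
discrete and relatively dense. A {\em convex subset} of an arbitrary
set $\varLambda\subset\R^3$ is a finite set $F$ with
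$F=\conv(F)\cap\varLambda$.

\begin{defi}
The {\em $X$-ray} of a finite set $F$ in direction $u$ assigns to each
line parallel to $u$ the number of points of $F$ on it. The members of
a family of finite sets are {\em determined} by the $X$-rays in the
directions of $U$ if no two of them have the same $X$-rays in all these
directions.
\end{defi}

The following notion takes the place of $U$-polygons.

\begin{defi}
A {\em $U$-pair} consists of two non-empty finite sets
$V^+,V^-\subset\R^3$ with the same $X$-rays in the directions of $U$,
such that $V^+\cap\conv(V^-)=V^-\cap\conv(V^+)=\varnothing$.
\end{defi}

\begin{fact}\label{reduce}
Let $U\neq\varnothing$. If two different convex subsets $F,F'$ of a set
$\varLambda$ have the same $X$-rays in the directions of $U$, then
$F\setminus F'$ and $F'\setminus F$ form a $U$-pair.
\end{fact}

Given a $U$-pair, we set $V:=V^+\cup V^-$ and $K^\pm:=\conv(V^\pm)$,
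and we call the sign the {\em colour} of a point of $V$. For each
$w\in U$, we fix an involution $\sigma_w$ of $V$ that exchanges the
colours and moves every point parallel to $w$. For $p\in V^\pm$, we
choose a unit vector $N_p$ with $N_p\cdot(p-p')>0$ for all
$p'\in K^\mp$. This has two immediate consequences.
\begin{itemize}
\item[(N1)] One has $N_p\cdot w\neq0$, and $N_p\cdot w>0$ if and only if
$p-\sigma_wp$ is a positive multiple of $w$.
\item[(N2)] If $p$ and $p'$ have opposite colours, then $p-p'$ is
orthogonal to a convex combination of $N_p$ and $N_{p'}$.
\end{itemize}
Affine bijections map $U$-pairs to pairs for the image of $U$, and we
change affine coordinates freely. The vectors $N_p$ always refer to the
coordinates in use.

We use coordinates $(y,z)\in\R^2\times\R$ in which the vertical
direction $u=(0,1)$ belongs to $U$, and we write $\pi(y,z):=y$. The sets
$K^+$ and $K^-$ then have the same projection $D$, and
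$$
K^\pm=\{(y,z)\,|\,y\in D,\ g^\pm(y)\leq z\leq f^\pm(y)\}
$$
with $f^\pm$ concave and $g^\pm$ convex. A point $p\in V$ is {\em upper}
if $\sigma_up$ lies below $p$, and {\em lower} otherwise. Let $X^\pm$ be
the projection of the set of upper points of $V^\pm$. It is also the
projection of the set of lower points of $V^\mp$. Over a point of $X^+$,
one has
\begin{equation}\label{between}
f^-<z\leq f^+\ \mbox{ at upper points},\qquad
g^-\leq z<g^+\ \mbox{ at lower points}.
\end{equation}
Over $X^-$, the same holds with the signs exchanged. A vector
$a\in\R^2$ is {\em admissible} if the direction $(a,1)$ belongs to $U$.

\begin{lem}\label{turning}
Let $a\neq0$ be admissible, $w:=(a,1)$ and $x:=y\cdot a/|a|$. Each orbit
of the group generated by $\sigma_u$ and $\sigma_w$ lies in a plane
$\varPi$ parallel to $u$ and $w$. It contains a point $p^*$ such that,
over each point of $D\cap\pi(\varPi)$, there is a $p\in K^+\cup K^-$ with
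\begin{equation}\label{turn}
x(p)-x(p^*)\leq |a|\,|z(p)-z(p^*)|\,.
\end{equation}
The same is true with $-x$ in place of $x$.
\end{lem}
\begin{proof}
Let $p^*$ maximize $x-|a|z/2$ on the orbit. By (N1), one has
$N_{p^*}\cdot u<0<N_{p^*}\cdot w$. The functional defined by $N_{p^*}$
thus has the form $\xi x+\nu z$ on $\varPi$, up to a constant, with
$|\nu|<|a|\xi$. Hence \eqref{turn} holds for all $p\in\varPi$ in the
convex hull of the other colour. For the last statement, minimize
instead.
\end{proof}

From now on, until the end of the proof of Theorem~\ref{main}, we
consider a sequence of $U_n$-pairs and suppress the index $n$. Limits
and the symbols $o$, $O$ and $\asymp$ refer to $n\to\infty$. We pass to
subsequences without further mention. Points and scales may depend on
$n$, so that an estimate which is proved for every choice of them holds
uniformly. Closed convex sets converge locally in the Hausdorff sense.
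We shall often use the fact that supporting planes at converging points
converge to supporting planes of the limit. The letter $C$ denotes
constants independent of $n$.

\section{General results on limits of $U$-pairs}\label{limits}

\subsection{Charts}

\begin{defi}
A {\em chart} is a choice of affine coordinates $(y,z)$, for each $n$,
with the following properties.
\begin{itemize}
\item[(C1)] The vertical direction belongs to $U$. For some
$\eta=\eta_n\to0$, the vectors $a/\eta$ with $a$ admissible become
dense in the closed unit disc.
\item[(C2)] One has $|z|\leq C(1+|y|)$ on $K^+\cup K^-$, and $V$
contains a bounded sequence of points. The sets $K^\pm$ converge, and
$D$ converges to a set $D_\infty$ with non-empty interior.
\end{itemize}
\end{defi}

If $U$ is $o(1)$-dense and contains the vertical direction, then (C1)
holds. It still holds after a shear $z\mapsto z-l(y)$, with $l$ affine
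of bounded slope, followed by a map $(y,z)\mapsto(y/\rho,z/m)$ with
$m=O(\rho)$. Indeed, the latter multiplies admissible vectors by
$m/\rho$.

Consider a chart and a compact set $\varOmega\subset\inte D_\infty$. The
functions $f^\pm,g^\pm$ are uniformly Lipschitz on $\varOmega$. For
$p\in V$ over $\varOmega$, the vector $N_p=(\xi,\nu)$ satisfies
$|\xi|\leq C|\nu|$, because the hull of the other colour has points of
bounded height over a fixed disc about $\pi(p)$. By (N1), if $a=O(\eta)$
is admissible and $w=(a,1)$, then $\sigma_w$ moves upper points over
$\varOmega$ down to lower points, and lower points up to upper points.

\begin{lem}\label{spread}
In a chart, both $X^+$ and $X^-$ become dense in $\inte D_\infty$, and
$K^+$ and $K^-$ have the same limit $K_\infty$.
\end{lem}
\begin{proof}
Let $p\in V$ be bounded with $\pi(p)\to y_0$, and let
$y_1\in\inte D_\infty$. Choose an admissible $a$ such that $a/\eta$
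tends to a non-zero vector parallel to a line through $y_0$ and $y_1$.
The orbit of $p$ under $\sigma_u$ and $\sigma_w$, where $w=(a,1)$, is a
closed polygon. By Lemma~\ref{turning} and (C2), its projection has
vertices on both sides of $y_1$. Traverse the polygon such that all
edges parallel to $w$ start in $V^+$. Some such edge passes $y_1$ with
decreasing $x$, and some with increasing $x$. By (C2), their projections
have length $o(1)$. The first starts at an upper point and the second at
a lower point. This gives points of $X^+$ and of $X^-$ that tend to
$y_1$.

By \eqref{between} and the Lipschitz bound, $f^+-f^-$ and $g^+-g^-$ now
tend to $0$ locally uniformly on $\inte D_\infty$. Each of the two
limits is the closure of its part over $\inte D_\infty$, so they agree.
\end{proof}

We write $f$ and $g$ for the limits of $f^\pm$ and $g^\pm$ on
$\inte D_\infty$, and we set $h:=f-g$. Since $h$ is concave, it is either
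positive or identically zero. In the second case, $f=g$ is affine.

\begin{lem}\label{quadric}
In a chart with $h>0$, the function $f+g$ is affine and $Q:=h^2$ is a
polynomial of degree at most $2$.
\end{lem}
\begin{proof}
Let $a=O(\eta)$ be admissible and $w=(a,1)$. Over compact subsets of
$\inte D_\infty$, the injective map $\sigma_u\sigma_w$ sends an upper
point over $y$ to an upper point over $y-(h(y)+o(1))a$. Its iterates
thus follow the flow of a vector field $h\,\partial_e$, where the
direction $e$ is at our disposal. Hence, given a point $y_1$ and an open
disc in $\inte D_\infty$, the upper points over some fixed neighbourhood
of $y_1$ are mapped injectively to upper points over that disc. Project
the counting measure of the upper points to the plane, and normalize it
by the mass of a fixed small disc. This mass is positive by
Lemma~\ref{spread}. The normalized measures are locally bounded and
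converge to a non-zero Radon measure $\mu$ on $\inte D_\infty$. The lower
points give the same measures.

Let $\varphi$ be smooth with compact support in $\inte D_\infty$. Since
$\sigma_w$ preserves $y-az$, the sums of $\varphi(y-az)$ over the upper
and over the lower points are equal. Expand their normalized difference
to third order in $a=\eta\alpha$. This gives
$$
\textstyle\sum_{j=0}^3\eta^jp_j(\alpha)=O(\eta^4)\,,
$$
where $p_j$ is a homogeneous polynomial of degree $j$ that converges to
$$
\frac{(-1)^j}{j!}\int(f^j-g^j)\,(\alpha\cdot\nabla)^j\varphi\,d\mu\,.
$$
By (C1), we may let $\alpha$ approach each of ten points at which cubic
polynomials can be interpolated uniquely. It follows that
$p_j=O(\eta^{4-j})$. So all derivatives of order $j$ of the distribution
$(f^j-g^j)\mu$ vanish, for $j=1,2,3$. For $j=1$, this says that $h\mu$ is
a positive multiple of Lebesgue measure. The other two cases then show
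that $f+g$ is affine and that $f^2+fg+g^2$ has degree at most $2$.
Finally, $h^2=4(f^2+fg+g^2)-3(f+g)^2$.
\end{proof}

\subsection{Curved limits}

The aim of this section is the following result, which uses the
finiteness of $V$ at arbitrarily small scales.

\begin{prop}\label{curved}
In a chart with $h>0$, the Hessian of $h$ is nowhere definite.
\end{prop}

Suppose that it is definite at $y_0$. After a linear change of $y$, it is
a multiple of the identity there. Fix a closed disc
$\varOmega\subset\inte D_\infty$ about $y_0$, and admissible vectors
$a_1,a_2$ such that $a_i/\eta$ tends to the standard basis vector $e_i$.

We consider words in the letters $a_1,a_2$ and their inverses. A {\em
step} of the letter $a$ leads from $\pi(p)$ to $\pi(\sigma_{(a,1)}p)$,
where $p$ is an upper point. For the inverse letter, $p$ is a lower
point. Every point of $X^\pm\cap\varOmega$ starts at least one step of
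each letter, and this step ends in $X^\pm$. A {\em trajectory} of a word
is a corresponding sequence of steps.

\begin{defi}
A {\em model} of a word of length $N$ on a disc $\varDelta$ consists of
affine bijections $\phi_0=\id,\phi_1,\dots,\phi_N$ of $\R^2$ with
$\phi_j(\varDelta)\subset\varOmega$, and of affine functions $F_j,G_j$.
If the $j$th letter is $a$ or its inverse, we require that
$$
\psi_j:=\phi_{j-1}-F_j\,a=\phi_j-G_j\,a
$$
is a bijection. Let $b_j$ be the preimage of $a$ under the linear part
of $\psi_j$, and set
$$
\epsilon_j:=\max_\pm\sup_\varDelta|f^\pm\circ\phi_{j-1}-F_j|
+\max_\pm\sup_\varDelta|g^\pm\circ\phi_j-G_j|\,,
$$
with $f$ and $g$ exchanged for an inverse letter. We call $\phi_N$ the
{\em end map} and $E:=\sum_j|b_j|\epsilon_j$ the {\em error} of the
model.
\end{defi}

Models can be restricted to smaller discs, reversed and concatenated, as
long as the domains fit. If the end maps of the factors and of the
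partial products are $2$-bi-Lipschitz, the error of a product of words
and their inverses is at most four times the sum of their errors.

\begin{lem}\label{shadow}
Let $y_0',\dots,y_N'$ be a trajectory of a word that has a model on
$\varDelta$ with error $E$. If the closed disc of radius $E$ about $y_0'$
lies in $\varDelta$, then $|\phi_j^{-1}(y_j')-y_0'|\leq E$ for all $j$.
\end{lem}
\begin{proof}
Consider a step of the letter $a$ that starts at the upper point
$(\phi_{j-1}(\xi),F_j(\xi)+t)$. The line through it in direction $(a,1)$
consists of the points
$$
\big(\phi_j(\xi+sb_j),\,G_j(\xi+sb_j)+s+t\big)\,,\qquad s\in\R\,.
$$
By \eqref{between}, the point with $s=\epsilon_j$ lies on or above both
graphs $g^\pm$, and that with $s=-\epsilon_j$ lies on or below both. The
functions $z-g^\pm(y)$ are strictly monotone along this nearly vertical
line, and the step ends between the two graphs. So it ends at a parameter
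with $|s|\leq\epsilon_j$. Inverse letters are treated in the same way,
and the assertion follows by induction.
\end{proof}

Convexity implies that a model improves on most small discs.

\begin{lem}\label{refine}
There is an absolute constant $C$ with the following property. Let
$\rho\leq1/100$, and let $X^+$ and $X^-$ be $(\rho r/10)$-dense in
$B_{r/5}(c)$. Let a word have a model on $B_r(c)$ with error
$E\leq\rho r/C$. Then, for each $y\in B_{r/10}(c)$, it has a model on
$B_{2\rho r}(y)$ whose end map is within $CE$ of the old one on this
disc. The new error is bounded by a function of $y$ whose mean over
$B_{r/10}(c)$ is at most $C\rho^2E$.
\end{lem}
\begin{proof}
Let $k$ be convex or concave with $|k|\leq\epsilon$ on $B_r(c)$, and let
$\beta(y)$ be its uniform distance from the affine functions on
$B_{4\rho r}(y)$. Comparison with a supporting plane at $y$ shows that
$\beta(y)\leq C|k(y)-\bar k(y)|$, where $\bar k(y)$ is the mean of $k$ on
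$B_{8\rho r}(y)$. The function $k-\bar k$ has constant sign. Integrate it
against a smooth cut-off function at scale $r$, and move the averaging
to the cut-off function. This shows that $\beta$ has mean at most
$C\rho^2\epsilon$ on $B_{r/10}(c)$.

Apply this to the four functions $f^\pm\circ\phi_{j-1}-F_j$ and
$g^\pm\circ\phi_j-G_j$, and let $\beta_j(y)$ be the sum of the four
distances. By Lemma~\ref{shadow}, the sets $\phi_j^{-1}(X^\pm)$ are
$(\rho r/5)$-dense in $B_{4\rho r}(y)$ for all $j$. By \eqref{between},
the difference $(f^+-f^-)\circ\phi_{j-1}$ takes both signs this densely.
So the best affine approximation $\hat F_j$ of $f^+\circ\phi_{j-1}$ on
$B_{4\rho r}(y)$ also approximates $f^-\circ\phi_{j-1}$ to within
$C\beta_j(y)$. Define $\hat G_j$ in the same way.

The affine maps $\alpha_j:=\id-(\hat F_j-F_j)b_j$ and
$\gamma_j:=\id-(\hat G_j-G_j)b_j$ are within $2|b_j|\epsilon_j$ of the
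identity on $B_{4\rho r}(y)$. Set $\chi_0:=\id$ and
$\chi_j:=\gamma_j^{-1}\circ\alpha_j\circ\chi_{j-1}$. Then $\chi_j$ is
within $CE$ of the identity on $B_{2\rho r}(y)$, and its linear part is
within $CE/(\rho r)$ of the identity. The maps $\phi_j\circ\chi_j$ and
the functions $\hat F_j\circ\chi_{j-1}$ and $\hat G_j\circ\chi_j$ form a
model on $B_{2\rho r}(y)$, with $\psi_j$ replaced by
$\psi_j\circ\alpha_j\circ\chi_{j-1}$. Its error is at most
$C\sum_j|b_j|\beta_j(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curved}]
Let $\theta>0$ be a sufficiently small absolute constant, set
$\rho:=100\,\theta$, and let $J$ be the rotation through $\pi/2$. Call a
disc $B_r(c)$ {\em good} with parameter $\kappa$ and matrix $M$ if the
following conditions hold.
\begin{itemize}
\item[(G1)] Both $X^+$ and $X^-$ meet $B_{r/10}(c)$.
\item[(G2)] There are words $W_1,W_2$ with models on $B_r(c)$ of error at
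most $\theta^{1/2}\kappa r$. On this disc, their end maps are within
$\kappa r/\theta$ of translations by vectors $t_i$ with
$|t_i-\theta^2re_i|\leq\theta^2r/10$.
\item[(G3)] There is a word $W_0$ with a model on $B_r(c)$ of error at
most $\kappa r$. Its end map has linear part $M$ and moves $c$ by at most
$\theta r$.
\end{itemize}

{\em Step 1. For large $n$, there is a good disc with
$\kappa=\theta^{10}$ and $\|M-I-\theta J\|\leq\theta/20$.}
The bracket of the vector fields $h\partial_1$ and $h\partial_2$ is
$hJ\nabla h$. So they generate a Lie algebra that contains
$hJ(\nabla h-\nabla h(y_0))$. This field vanishes at $y_0$, and its
linear part there is a non-zero multiple of $J$. A suitable map of its
flow therefore fixes $y_0$ and has the rotation through $\theta$ as its
derivative. The flows of sums and brackets of smooth fields are local
$C^1$-limits of compositions of the given flows. Hence there is a finite
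composition $\varPhi$ of flows of $h\partial_1$ and $h\partial_2$ with a
fixed point $c$ near $y_0$, whose derivative at $c$ is within $\theta/30$
of $I+\theta J$. The path of $c$ stays in $\inte\varOmega$.

Let $W_0$ arise from $\varPhi$ by replacing each flow, run for time $t$,
by $\lfloor|t|/\eta\rfloor$ copies of the appropriate letter. Define a
model inductively, using the tangent planes of $f$ and $g$ at
$\phi_{j-1}(c)$ for $F_j$ and $G_j$. The points $\phi_j(c)$ and the linear
parts of the $\phi_j$ are then Euler approximations of the flows and of
their derivatives. So the end map converges to the linearization of
$\varPhi$ at $c$. The error on $B_r(c)$ is at most $Cr^2+o(1)$, where $C$
depends on $\varPhi$. Define $W_i$ in the same way from the flow of
$h\partial_i$ for time $\theta^2r/h(c)$. Its error, and the distance of
its end map from the translation by $\theta^2re_i$, are also at most
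$Cr^2+o(1)$. Now choose $r$ small and then $n$ large. Condition (G1)
follows from Lemma~\ref{spread}. We keep this $n$ fixed.

{\em Step 2. Let $B_r(c)$ be good with $\kappa\leq\theta^{10}$ and
$\|M-I-\theta J\|\leq\theta/10$. Then there is a good disc of radius
$\rho r$ with parameter $\kappa/2$ and a matrix $M'$ such that
$\|M'-M\|\leq C\kappa/\theta^2$.} In this step, $C$ is absolute.

Apply $W_1^{\pm1}$ and $W_2^{\pm1}$ at most $C\theta^{-2}$ times to the
points from (G1). By Lemma~\ref{shadow}, the trajectories deviate from
the exact translations by at most $C\kappa r/\theta^3$. Hence
\begin{equation}\label{densex}
\mbox{$X^+$ and $X^-$ are $2\theta^2r$-dense in $B_{r/5}(c)$.}
\end{equation}
By Lemma~\ref{refine} and Markov's inequality, there is a
$y\in B_{r/10}(c)$ such that all three words have models on
$B_{2\rho r}(y)$ with error at most $C\rho^2$ times the old bound. The
linear parts of the new end maps are within $C\kappa/\theta$ of $I$ for
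$W_1,W_2$, and of $M$ for $W_0$. The end map of $W_0$ moves the points of
$B_{2\rho r}(y)$ by at most $2\theta r$. All the partial products below
move points by less than $10\,\theta r$, so they have models on
$B_{\rho r}(y)$.

The commutator of the end maps of $W_0$ and $W_i$ moves $y$ by
$(M-I)t_i$, up to an error of at most $C\kappa r/\theta$. Its linear part
is within $C\theta\cdot\kappa/\theta=C\kappa$ of $I$, because
$\|M-I\|\leq2\theta$. The vectors $(M-I)t_i$ are within $\theta^3r/4$ of
$\theta^3rJe_i$. So a product $W_i'$ of at most $C$ of these commutators
and their inverses moves $y$ by a vector within $2\theta^3r$ of
$\theta^2\rho re_i$. On $B_{\rho r}(y)$, its end map is within
$C\kappa\rho r$ of a translation, and its error is at most
$C\rho^2\kappa r$. For small $\theta$, this gives (G2) for the new disc
and the parameter $\kappa/2$.

Let $W_0'$ be $W_0$ followed by at most $C/\theta$ factors $W_i^{\pm1}$,
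chosen such that the end map moves $y$ by at most
$2\theta^2r\leq\theta\rho r$. Its error is at most
$$
C\rho^2\kappa r+C\theta^{-1}\rho^2\theta^{1/2}\kappa r
\leq(\kappa/2)\,\rho r\,,
$$
and its linear part is within $C\kappa/\theta^2$ of $M$. This is (G3),
and (G1) follows from \eqref{densex}.

{\em Step 3.} The changes of $M$ add up to at most
$C\theta^8\leq\theta/20$, so Step~2 can be repeated indefinitely. By
\eqref{densex}, the finite set $X^+$ then contains distinct points at
arbitrarily small distances, which is absurd.
\end{proof}

\section{Determination of convex subsets in three dimensions}

\subsection{Flat position and the rim}

\begin{defi}
The sequence of $U$-pairs is in {\em flat position}, with thickness
$H=H_n\to0$, if $U$ is $o(1)$-dense and $(y,z/H)$ is a chart in which
$h>0$ and $D_\infty$ contains no line.
\end{defi}

In flat position, $K_\infty$, $D_\infty$, $h$ and $Q$ refer to the chart
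$(y,z/H)$ unless stated otherwise, whereas $f^\pm$ and $g^\pm$ refer to
the coordinates $(y,z)$.

We need to understand $K^\pm$ near the boundary of $D$, at all scales.
Let $a$ be admissible with a non-zero limit, and let $\varPi$ be a plane
through a point of $V$ that is parallel to $u$ and $(a,1)$. Assume that
the line $\pi(\varPi)$ converges to a line that meets $\inte D_\infty$.
Let $c$ be an endpoint of the chord $D\cap\pi(\varPi)$. Assume that it
tends to a point $c_\infty$ at which $D_\infty$ has a unique supporting
line, and at which $Q$ and $\nabla Q$ do not both vanish. For $\rho>0$,
set
\begin{equation}\label{defm}
m(\rho):=\min_{l\ \mathrm{affine}}\ \max\big\{|z-l(y)|\ \big|\
(y,z)\in K^+\cup K^-,\ |y-c|\leq\rho\big\}\,,
\end{equation}
and let $l_\rho$ attain the minimum. The function $m$ is positive,
continuous and non-decreasing. By Lemma~\ref{quadric}, for fixed $\rho$,
the ratio $2m(\rho)/H$ tends to the supremum of $h$ on
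$B_\rho(c_\infty)\cap\inte D_\infty$.

\begin{lem}\label{rim}
In this situation, $Q(c_\infty)=0$. Moreover, there are a constant
$\delta>0$ and a scale $\ell=\ell_n\to0$ with $m(\ell)=\ell$ such that the
following statements hold.
\begin{itemize}
\item[(a)] One has $2^{-3/4}\leq m(\rho/2)/m(\rho)\leq2^{-1/4}$ for
$\ell\leq\rho\leq\delta$.
\item[(b)] At the point of the chord at distance $\rho\in[\ell,\delta]$
from $c$, each of the four differences $f^\pm-g^\pm$ is $\asymp m(\rho)$.
On a disc of radius $\asymp\rho$ about it, the slopes of $f^\pm$ and
$g^\pm$ are $O(m(\rho)/\rho)$.
\item[(c)] Translation by a point over $c$, followed by scaling with
$1/\ell$, gives a chart. Its limit is a parabolic cylinder
$\{\tilde x\geq\kappa z^2\}$, where $\kappa>0$ and $\tilde x$ is a linear
function of $y$.
\end{itemize}
\end{lem}
\begin{proof}
If one lets first $n\to\infty$ and then $\rho\to0$, the ratio
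$m(\rho/2)/m(\rho)$ tends to $1$ or to $2^{-1/2}$. Choose $\delta$ so small
that its limit for $n\to\infty$ exceeds $2^{-3/4}$ for all
$\rho\leq\delta$. Let $\ell$ be the largest $\rho\leq\delta$ for which
\begin{equation}\label{stop}
m(\rho)\geq\rho\qquad\mbox{or}\qquad m(\rho/2)\leq2^{-3/4}m(\rho)\,.
\end{equation}
It exists, since the second inequality can fail for all $\rho\leq\delta$
only if $m(\rho)/\rho$ is unbounded. Clearly, $\ell\to0$.

Let $\rho\in[\ell,\delta]$. Then $m(\rho)\leq\rho$, and
$m(R\rho)\leq CR^{3/4}m(\rho)$ for $1\leq R\leq\delta/\rho$. The slopes of
$l_\rho$ and $l_{2\rho}$ differ by $O(m(2\rho)/\rho)$, and that of
$l_\delta$ is $O(H)=O(m(\delta))$. Summation of a geometric series shows
that $l_\rho$ has slope $O(m(\rho)/\rho)$. If $z_c$ is the height of a
point of $K^+$ over $c$, it follows that
\begin{equation}\label{growth}
|z-z_c|\leq C\,m(\rho)\big(1+|y-c|/\rho\big)^{3/4}+CH|y-c|
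\qquad\mbox{on $K^+\cup K^-$}.
\end{equation}
Together with Lemma~\ref{turning}, this yields a point of $V$ over
$B_{C\rho}(c)$. Hence, if $\rho\to0$, the coordinates
$$
\big((y-c)/\rho,\ (z-l_\rho(y))/m(\rho)\big)
$$
form a chart. Here, the height bound in (C2) extends from the unit disc
by convexity. The projection of the limit is a half-plane
$\{\tilde x\geq0\}$, where $\tilde x$ is the distance from its boundary.
The limit is not contained in a plane, by the minimality in \eqref{defm}.
So its thickness function is positive and concave, and thus depends on
$\tilde x$ only. By Lemma~\ref{quadric} and the growth of $m$, the square
of this function is $\alpha+\beta\tilde x$ with $\alpha,\beta\geq0$.
Consequently,
\begin{equation}\label{ratio}
m(R\rho)/m(\rho)\to\sqrt{(\alpha+\beta R)/(\alpha+\beta)}
\qquad\mbox{for each fixed $R>0$}.
\end{equation}
In particular, the second alternative in \eqref{stop} does not hold at
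$\ell$, and so $m(\ell)=\ell$.

For $\rho=\ell$, the coordinates in (c) differ from the above ones by a
bounded shear, and $U$ is $o(1)$-dense in them. By \eqref{growth}, the
middle plane of the limit is horizontal. Suppose that $\alpha>0$. Then
the limit has a vertical wall over $\tilde x=0$, which meets the lower
boundary in an edge. Choose a direction $w$ that points from this edge
upwards into the interior. After a bounded linear change of coordinates,
a direction of $U$ that tends to $w$ is vertical. By \eqref{growth}, this
is again a chart. Now the edge lies over the interior of the projection,
where the boundary is smooth by Lemma~\ref{quadric}. This contradiction
shows that $\alpha=0$ and proves (c).

Suppose that there are $\rho\geq\ell$ with $\rho\to0$ and
$m(\rho/2)\geq2^{-1/4}m(\rho)$, and take the smallest such $\rho$. By (c)
and \eqref{ratio}, one has $\rho/\ell\to\infty$. By minimality, the limit
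in \eqref{ratio} is $O(R^{1/4})$ as $R\to0$. So $\alpha=0$ and
$m(\rho/2)/m(\rho)\to2^{-1/2}$, a contradiction. This proves (a), after
$\delta$ is decreased. By (a), the limit of $m(\rho)/H$ tends to $0$ with
$\rho$, whence $Q(c_\infty)=0$. Finally, (b) follows from
Lemma~\ref{spread} and the bound on the slope of $l_\rho$. One uses the
above charts if $\rho\to0$, and the chart $(y,z/H)$ otherwise.
\end{proof}

\begin{prop}\label{cone}
In flat position, $D_\infty$ is a sector of angle less than $\pi$, and $Q$
is the product of two affine functions that vanish on its two boundary
rays. So $K_\infty$ is a quadratic cone.
\end{prop}
\begin{proof}
Let $c_\infty$ be a boundary point of $D_\infty$ with a unique supporting
line, and suppose that $Q(c_\infty)>0$. By Lemma~\ref{spread} and the
density of $U$, there is a plane $\varPi$ as in Lemma~\ref{rim}, which is a
contradiction. Such boundary points are dense, so $Q$ vanishes on the
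whole boundary. Thus $\inte D_\infty$ is a convex component of $\{Q>0\}$
that contains no line. If the conic $\{Q=0\}$ were non-degenerate, the
graph of $h$ would lie in a non-degenerate quadric, and the concave
function $h$ would have a definite Hessian. This is excluded by
Proposition~\ref{curved}. So the conic is a pair of intersecting lines.
\end{proof}

\subsection{A theorem on periods}\label{periods}

Throughout this section, the sequence is in flat position, and the apex
of the cone $K_\infty$ is the origin. We write $y=(x,\zeta)$ and assume that
$\zeta>0$ on $D_\infty\setminus\{0\}$ and that $v:=(1,0,1)$ belongs to $U$.
The permutation
$$
\tau:=\sigma_u\sigma_v
$$
of $V$ preserves the colours and the {\em levels} $\{\zeta=\mbox{const}\}$.
A {\em turn} of a cycle of $\tau$ is an upper point of the cycle whose
image is lower. The {\em period} $\per(\varGamma)$ of a cycle $\varGamma$
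is its length divided by its number of turns. The set
$\sigma_u\varGamma$ is a cycle of the other colour with the same period.

Assume that the level $\zeta=1$ meets $V$. Lemma~\ref{rim} applies to both
ends of the chord $D\cap\{\zeta=1\}$. Let $\ell$ be the scale of the left
end and $\ell'$ that of the right end. We may assume that
$\ell\leq\ell'$, since the reflection $(x,z)\mapsto(-x,-z)$ exchanges the
ends and preserves the directions $u$, $v$ and all periods.

Consider the chart of Lemma~\ref{rim}(c) at the left end, the {\em left
rim chart}. Normalize $\tilde x$ to have derivative $1$ with respect to the
rescaled $x$. The cylinder $\{\tilde x\geq\kappa z^2\}$ is parallel to the
boundary ray of $D_\infty$. On its boundary, we use the coordinates
$$
Z:=-\kappa z\qquad\mbox{and}\qquad Y:=(\zeta-1)/\ell\,,
$$
where $z$ is the rescaled height. The chords with a given non-horizontal
direction define the involution
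\begin{equation}\label{refl}
(Z,Y)\mapsto\big(\alpha-Z,\ Y+\beta(\alpha-2Z)\big)\,,
\end{equation}
and every pair $(\alpha,\beta)\in\R^2$ occurs. We call $\{Z=\alpha/2\}$ its
{\em wall}. Points of $V$ that are bounded in this chart converge to the
boundary of the cylinder, since they lie in exactly one of $K^+$ and
$K^-$. We describe them by their coordinates $(Z,Y)$.

\begin{lem}\label{affine}
Let $w\in U$ tend to the direction that belongs to \eqref{refl}. On
bounded points of $V$, the map $\sigma_w$ agrees with \eqref{refl} up to
$o(1)$. Let $p,p'\in V$ be bounded, have opposite colours and stay away
from the wall. Then $\sigma_wp'-\sigma_wp$ is the image of $p'-p$ under the
linear part of \eqref{refl}, up to $o(|p'-p|)$.
\end{lem}
\begin{proof}
The vectors $N_p$ converge to the normals of the cylinder. By (N1), the
points $p$ and $\sigma_wp$ can therefore have the same limit only where $w$
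is tangent. This proves the first statement, and also the second unless
$p'-p\to0$. In that case, both differences are asymptotically tangent to
the cylinder, by (N2). They differ by a multiple of $w$, which is
transversal at both places. The assertion follows.
\end{proof}

For $u$ and $v$, one has $(\alpha,\beta)=(0,0)$ and $(-1,0)$. So $\tau$
acts in the limit as $Z\mapsto Z+1$, and Lemma~\ref{affine} applies to it
outside $\{Z\in\frac12\Z\}$. The same holds in the right rim chart, for a
suitably normalized height $Z'$.

For a point $x$ of the chord, let $\rho(x)$ be its distance from the nearer
end. If $\rho(x)\leq\delta$, let $m_x$ be the value at $\rho(x)$ of the
function $m$ for that end. Otherwise, set $m_x:=H$. For a large constant
$R$, the {\em middle part} consists of the points at distance at least
$R\ell$ from the left end and $R\ell'$ from the right end. By
Lemma~\ref{rim}, one has there
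\begin{equation}\label{middle}
H\leq Cm_x/\rho(x)\leq CR^{-1/4}+o(1)
\qquad\mbox{and}\qquad
\int\frac{dx}{\rho(x)\,m_x}\leq\frac C\ell\,,
\end{equation}
and the slopes of $f^\pm,g^\pm$ are $O(m_x/\rho(x))$. As in
Section~\ref{limits}, it follows that $\sigma_v$ exchanges upper and lower
points there. So $\tau$ moves upper points to the left and lower points to
the right, by $\asymp m_x$. Every cycle on this level therefore runs to
the left along the top, passes through the left rim chart, runs back along
the bottom and passes through the right rim chart. Each such round
contains exactly one turn.

\begin{lem}\label{period}
Every cycle $\varGamma$ on a level $\zeta\in[1/2,2]$ satisfies
$$
H\per(\varGamma)\to2\pi\,|Q(1,0)|^{-1/2}\,.
$$
\end{lem}
\begin{proof}
After scaling, the level is $\zeta=1$. Away from the ends, the steps have
length $H(h+o(1))$. By Lemma~\ref{rim}, the number of steps per round within
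a fixed distance $\rho\leq\delta$ of the ends is at most
$C\rho^{1/4}/H+O(1)$. So $H\per(\varGamma)\to2\int dx/h$. Along the chord,
$h^2=|Q(1,0)|(x-x_1)(x_2-x)$, where $x_1,x_2$ are the ends. This gives the
value of the integral.
\end{proof}

We now compare two orbits during one round. Choose $k=k_n$ such that some
bounded point of $V$ on the level $\zeta=1$ is mapped by $\tau^k$ to a
bounded point in its next passage through the left rim chart. Set
$\varDelta_k(p):=Z(\tau^kp)-Z(p)$.

\begin{lem}\label{transfer}
Let $p,p'\in V$ be bounded in the left rim chart, with $Y(p)=0$.
\begin{itemize}
\item[(a)] One has $\varDelta_k(p')=\varDelta_k(p)+o(1)$, and the cycle of
$p'$ has period $k-\varDelta_k(p)+o(1)$.
\item[(b)] There is a union $\varSigma$ of two cosets of $\frac12\Z$,
independent of $p$ and $p'$, with the following property. If $p$ and $p'$
have opposite colours and $Z(p),Z(p')$ lie in a fixed compact interval
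disjoint from $\varSigma$, then
$\varDelta_k(p')=\varDelta_k(p)+o(|p'-p|)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $b:=\ell\,Y(p')$, and move the orbit of $p'$ into the level $\zeta=1$ by
the homothety with factor $1/(1+b)$. This preserves the directions of the
chords. In both rim charts, it acts as a translation along the cylinder, up
to an error $o(|Y(p')|)$.

Supporting planes of $K^\pm$ near the level $\zeta=1$, taken in the chart
$(y,z/H)$, converge to planes through the apex. Hence
$|f^\pm-y\cdot\nabla f^\pm|=o(H+|\nabla f^\pm|)$ for all supergradients, and
similarly for $g^\pm$. Integrate this along rays from the origin, and use
\eqref{middle}. It follows that, in the middle part, the moved points satisfy
\eqref{between} with respect to the functions on the level $\zeta=1$, up to an
error
$$
\epsilon(x)=o(1)\,|b|\,m_x/\rho(x)\,.
$$

Let $x_j$ and $x_j'$ be the $x$-coordinates of $\tau^jp$ and of the moved point
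$\tau^jp'$. Set
$$
\xi_j:=x_j'-x_j\,,\qquad s_j:=x_{j+1}-x_j\,,\qquad\varphi_j:=\xi_j/s_j\,.
$$
We follow $\varphi_j$ during one crossing of the middle part, say along the
top. Assume that $|\varphi_j|$ stays below a constant $C_0$ that is independent
of $R$. The estimates below maintain this bound inductively, if $C_0$ and then
$R$ are large enough.

Let $J_j$ be the interval of length $C_1m_{x_j}$ centred at $x_j$, where $C_1$ is
large compared with $C_0$. Let $\omega_j$ be the sum of the variations on $J_j$ of
the $x$-derivatives of $f^\pm$ and $g^\pm$ on the level $\zeta=1$. These derivatives
are monotone, and the intervals $J_j$ have bounded overlap. So \eqref{middle}
gives
\begin{equation}\label{sums}
\sum_j\omega_j\leq CR^{-1/4}+o(1)
\qquad\mbox{and}\qquad
\sum_j\epsilon(x_j)/m_{x_j}=o(|Y(p')|)\,.
\end{equation}
The cycle of $p$ passes over $J_j$ along the top and along the bottom. This
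provides points of $X^+$ and $X^-$ with gaps $O(m_{x_j})$. By \eqref{between}, the
function $f^+-f^-$ changes its sign at least twice on $J_j$, so its derivative
takes both signs. Hence all slopes of $f^+$ and $f^-$ on $J_j$ are within
$\omega_j$ of a single number $\lambda_j$, and
$|f^+-f^-|\leq Cm_{x_j}\omega_j$ on $J_j$. The same holds for $g^\pm$, with a number
$\lambda_j'$.

Consider two upper points $(x,z)$ and $(x',z')$ over $J_j$, the first on the level
$\zeta=1$ and the second possibly moved. Then
$$
z'-z=\lambda_j(x'-x)+O\big(m_{x_j}\omega_j+\epsilon(x_j)\big)\,.
$$
If they have opposite colours, \eqref{between} shows that $z'-z$ lies between
$f^+(x')-f^+(x)$ and $f^-(x')-f^-(x)$, up to $O(\epsilon(x_j))$. In that case, the
error is only $O(|x'-x|\omega_j+\epsilon(x_j))$. The same applies to lower points,
with $\lambda_j'$. Since $\sigma_v$ preserves $x-z$ and $\sigma_u$ preserves $x$, we
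obtain
$$
\xi_{j+1}=\frac{1-\lambda_j}{1-\lambda_j'}\,\xi_j
+O\big(m_{x_j}\omega_j+\epsilon(x_j)\big)\,,
$$
where $m_{x_j}$ may be replaced by $|\xi_j|$ if $p$ and $p'$ have opposite colours.
For the pair $p,\tau p$, the same computation gives
$$
s_{j+1}=\frac{1-\lambda_j}{1-\lambda_j'}\,s_j\,\big(1+O(\omega_j)\big)\,.
$$
Divide these equations and use \eqref{sums}. During the crossing, $\varphi_j$ changes
by at most $CR^{-1/4}+o(1)$. For opposite colours, it changes by at most
$$
\big(CR^{-1/4}+o(1)\big)\,|\varphi|+o(|Y(p')|)\,,
$$
where $\varphi$ is its initial value.

The crossing begins and ends in a rim chart, at a place with
$|Z|\asymp R^{1/2}$. If the $Z$-coordinates of the two points differ by $d$ there,
then
$$
\varphi_j=\frac{(Z+d)^2-Z^2}{(Z+1)^2-Z^2}+o(1)
=d\,\big(1+O(R^{-1/2})\big)+o(1)\,.
$$
For opposite colours, (N2) improves the error $o(1)$ to $o(|d|+|Y(p')|)$. Inside the
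rim charts, the orbits make a bounded number of steps, which are described by
Lemma~\ref{affine}. We now let $R\to\infty$. It follows that the difference of the
$Z$-coordinates is preserved up to $o(1)$, both on the way to the right rim chart
and on the way back. This is the first statement of (a). The second follows by
averaging over the rounds of the cycle, because $\tau$ increases $Z$ by $1+o(1)$.

In particular, there is a constant $\gamma$ such that the orbit of a bounded point
passes the right rim chart with $Z'\equiv Z+\gamma+o(1)$ modulo $1$. Set
$\varSigma:=\frac12\Z\cup(\frac12\Z-\gamma)$. In the situation of (b), both orbits stay
away from the walls of $u$ and $v$ in both rim charts. So the second statement of
Lemma~\ref{affine} applies to all steps inside these charts. Since $\ell\leq\ell'$, the
difference of the levels is not larger in the right chart than in the left one.
The estimates for opposite colours now give (b).
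\end{proof}

The following result is the key to the conical case.

\begin{prop}\label{nolowest}
Let $q=q_n$ be an integer, and assume that the level $\zeta=1$ contains a cycle of period
less than $q$. Then, for large $n$, so does some level with $1/2<\zeta<1$. The same holds
with `greater' in place of `less'.
\end{prop}
\begin{proof}
We prove the first statement. For the second, one exchanges forward and backward crossings
below and uses $|\varDelta|$ in the definition of $s$. Suppose that all cycles on the levels
with $1/2<\zeta<1$ have period at least $q$. Let $\varGamma$ be the union of the given cycle and
its image under $\sigma_u$. We work in the left rim chart.

By Lemma~\ref{spread}, there are bounded points of $V$ with $Y<0$. By Lemma~\ref{transfer}(a), the
periods of all cycles with bounded $Y$ agree up to $o(1)$, and so they are $q+o(1)$. We may thus
take $k=q$. The function $\varDelta:=\varDelta_q$ is then $o(1)$ on bounded points.

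Say that $p$ {\em crosses} $t$ {\em forward} if $Z(p)<t\leq Z(\tau^qp)$, and {\em backward} if
$Z(\tau^qp)<t\leq Z(p)$. In each passage through the chart, a cycle reaches $\{Z\geq t\}$ at a
well-defined time. Two consecutive such times differ by $q-1$, $q$ or $q+1$. The first case
corresponds to a forward crossing, and the last to a backward crossing. Hence a cycle has more
forward than backward crossings of $t$ if and only if its period is less than $q$.

Fix $t_0\notin\varSigma$ and a compact interval $I$ about $t_0$ that is disjoint from $\varSigma$.
For $t$ near $t_0$, choose points $p^\pm(t)\in\varGamma\cap V^\pm$ that cross $t$ forward. Let
$s(t)>0$ be the larger of the two values $\varDelta(p^\pm(t))$. Both points lie within $s(t)=o(1)$ of
$(t,0)$. Apply Lemma~\ref{transfer}(b) first to these two points. Then apply it to an arbitrary
$p\in V$ with $Z(p)\in I$ and $|Y(p)|\leq1$, together with the one of opposite colour. This gives
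\begin{equation}\label{almost}
\varDelta(p)=s(t)+o\big(s(t)+|p-(t,0)|\big)\,.
\end{equation}

{\em Claim. No point $p\in V$ with $Y(p)<0$ lies at distance $O(s(t))$ from $(t,0)$.}
By \eqref{almost}, such a point has $\varDelta(p)=(1+o(1))s(t)>0$, so it crosses $t':=Z(\tau^qp)$
forward. Its cycle has period at least $q$ and therefore contains a point $p'$ that crosses $t'$
backward. Then $\varDelta(p')<0$ and $|p'-(t,0)|\leq O(s(t))+|\varDelta(p')|$. This contradicts
\eqref{almost} and proves the claim.

Choose $w,w'\in U$ that tend to the directions with $(\alpha,\beta)=(2t_0+2,\frac12)$ and
$(2t_0+3,1)$ in \eqref{refl}. The permutation $G:=\tau^{-1}\sigma_{w'}\sigma_w$ of $V$ preserves the
colours. In the limit, it acts as the shear
$$
(Z,Y)\mapsto(Z,\ Y+Z-t_0)\,,
$$
and points near $(t_0,0)$ meet none of the walls involved. So the second statement of
Lemma~\ref{affine} holds for $G$ and $G^{-1}$ near $(t_0,0)$.

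The points of $\varGamma\cap V^+$ become dense in $\{Y=0\}$ near $t_0$. Order them by their
$Z$-coordinates. There are two consecutive ones $p_1,p_2$, both tending to $(t_0,0)$, with
$Y(Gp_1)<0\leq Y(Gp_2)$. Set $t:=Z(p_2)$ and $s:=s(t)$. Since $p^+(t)$ precedes $p_2$, one has
$|p_1-p_2|\leq s$. Comparison of both points with $p^-(t)$ gives $|Gp_1-Gp_2|\leq Cs$. Hence
$$
Gp_1=(t_1,-d)\qquad\mbox{with}\qquad0<d\leq Cs\,.
$$
The claim, applied at $t_1$, shows that $s(t_1)=o(s)$. Set $t_2:=t_1+2Cs$ and $p_3:=p^-(t_2)$. By
\eqref{almost} at $t_1$ and at $t_2$, one also has $s(t_2)=o(s)$. Therefore,
$p_3-Gp_1=(2Cs,d)+o(s)$. These two points have opposite colours, and so
$$
G^{-1}p_3-p_1=(2Cs,\ d-2Cs)+o(s)\,.
$$
Thus $G^{-1}p_3\in V$ has $Y<0$ and lies at distance $O(s)$ from $(t,0)$. This contradicts the claim.
\end{proof}

\subsection{Results}

\begin{theorem}\label{main}
There is an $\varepsilon>0$ such that no $U$-pair exists for any $\varepsilon$-dense set $U$ of
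directions in $\R^3$. Consequently, for every such $U$ and every set $\varLambda\subset\R^3$, the convex
subsets of $\varLambda$ are determined by the $X$-rays in the directions of $U$.
\end{theorem}
\begin{proof}
The second statement follows from the first by Fact~\ref{reduce}. Suppose that there are $U_n$-pairs, where
$U_n$ is $\varepsilon_n$-dense and $\varepsilon_n\to0$.

{\em Step 1. Flat position.} Take two points of $V$ at maximal distance. Let one of them be the origin,
and let $e$ be the direction of the other. Then $p\cdot e\geq0$ for all $p\in V$. Some points of $V$ make an
angle of at least $\pi/6$ with $e$, for instance $\sigma_w0$ with $w\in U$ nearly orthogonal to $e$. Let $p$ be
the farthest of them, and scale such that $|p|=1$. Then $\conv(V)$ contains the triangle with vertices
$0,e,p$, whose angle at $0$ lies between $\pi/6$ and $\pi/2$. Further, $\conv(V)$ is contained in the sum of the
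closed unit ball and the cone of half-angle $\pi/6$ about $e$.

Make this triangle horizontal. After a linear map that tends to the identity, the vertical direction belongs
to $U$. Now $D$ converges to a set $D_\infty$ with non-empty interior, whose recession cone lies within the angle
$\pi/6$ of $e$, and $|z|\leq C(1+|y|)$ on $K^\pm$. Multiply $z$ by $\sqrt{\varepsilon_n}$. This leaves $U$
$O(\sqrt{\varepsilon_n})$-dense. Let $H$ be the minimum in \eqref{defm} for $c=0$ and $\rho=1$, and subtract the
minimizing function from $z$. Both $H$ and the slope of this function tend to $0$. By convexity, $(y,z/H)$ is a
chart, and its limit is not contained in a plane. So the sequence is in flat position.

By Proposition~\ref{cone}, the limit is a quadratic cone $\mathcal C$. Move the origin to a point of $V^+$ at which
$y\cdot e$ is minimal on $D$. This point converges to the apex, so $\mathcal C$ now has its apex at the origin. Let $Q$
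be its quadratic form.

{\em Step 2. Smaller scales.} We work in the coordinates $(y,z/H)$, with closed unit ball $B$. For $0<r\leq1$, let
$d(r)$ be the larger of the two Hausdorff distances between $r^{-1}K^\pm\cap B$ and $\mathcal C\cap B$. Then $d(r)\to0$
for fixed $r$. On the other hand, for fixed $n$ and small $r$, the set $r^{-1}K^-$ misses $B$, and we put $d(r)=\infty$.
Fix a small $\delta_0>0$, and set
$$
r_1:=\sup\{r\leq1\,|\,d(r)\geq\delta_0\}\,.
$$
Then $0<r_1\to0$.

Let $r=r_n\in[r_1,1]$. The limits of $r^{-1}K^\pm$ are $\delta_0$-close to $\mathcal C$ in $B$. If $\delta_0$ is small enough,
they have interior points and contain no vertical half-line, and their recession cones project into the cone of
half-angle $\pi/5$ about $e$. So the pair scaled by $1/r$ is in flat position with the same thickness $H$. By
Proposition~\ref{cone}, its limit is again a quadratic cone. Its apex is the origin, since $y\cdot e$ is minimal there.

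Let $\mathcal C'$ be this cone for $r=r_1$, with quadratic form $Q'$. The definition of $r_1$ implies that
$\mathcal C'\neq\mathcal C$. Since $0\in K^+$, one has $\mathcal C'\supset\mathcal C$. The two cones thus have different vertical
chord lengths, and $Q'\neq Q$.

{\em Step 3. Periods.} Choose a unit vector $a$, nearly orthogonal to $e$, with $Q(a)\neq Q'(a)$. Both values are negative.
Choose $v\in U$ with $v\to(a,1)$. After a converging linear change of $y$, one has $v=(1,0,1)$, and the assumptions of
Section~\ref{periods} hold at every scale $r\in[r_1,1]$. By Lemma~\ref{period}, the product of $H$ and the period tends to
a limit $T$ for the cycles on the levels in $[1/2,1]$, and to a limit $T'\neq T$ for those on the levels in $[r_1/2,2r_1]$.
Cycles of the first kind exist by Lemma~\ref{spread}.

Choose integers $q$ with $Hq\to(T+T')/2$, and assume that $T<T'$. Among the finitely many levels $\zeta\geq r_1/2$ that contain
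a cycle of period less than $q$, let $\zeta_0$ be the lowest. Then $2r_1<\zeta_0\leq1$. After scaling by $1/\zeta_0$, this
contradicts Proposition~\ref{nolowest}. If $T>T'$, the same argument applies to periods greater than $q$.
\end{proof}

\subsection{Application to Delone sets and an open problem}

The following fact is elementary; see also~\cite[Sec.~3]{H1}. It holds because every open cone with its apex at a point of
$\varLambda$ contains arbitrarily large balls.

\begin{fact}\label{dirdense}
If $\varLambda\subset\R^3$ is relatively dense, then the $\varLambda$-directions are dense in the unit sphere.
\end{fact}

\begin{theorem}\label{delone}
There is a natural number $k$ with the following properties.
\begin{itemize}
\item[(a)] For every Delone set $\varLambda\subset\R^3$, there is a set $U$ of $k$ $\varLambda$-directions in general position
such that the convex subsets of $\varLambda$ are determined by the $X$-rays in the directions of $U$.
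\item[(b)] The set $U$ can be chosen inside any given non-empty open set of directions, and such that every sufficiently small
perturbation of $U$ still determines the convex subsets of every subset of $\R^3$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\varepsilon$ be as in Theorem~\ref{main}. Fix a finite $(\varepsilon/2)$-dense set $U_0$ of pairwise non-parallel directions,
none of which is horizontal, and let $k$ be its cardinality. All sets close to $U_0$ are $\varepsilon$-dense. A strong vertical
stretching, followed by a rotation, maps $U_0$ into the given open set. Since linear bijections preserve the non-existence of
$U$-pairs, we obtain a non-empty open set of $k$-tuples of directions in the given set, none of which admits a $U$-pair. The tuples
in general position form an open and dense subset of it. By Fact~\ref{dirdense}, one of them consists of $\varLambda$-directions.
Now apply Fact~\ref{reduce}.
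\end{proof}

\begin{rem}
For $\varLambda=\Z^3$, part (a) answers the first question of~\cite[Problem~2]{AG} for $d=3$. The theorem applies equally to
icosahedral model sets, where the uniqueness results of~\cite{H2} use directions in a common plane. No assumption on the window is
needed, and neither is any form of long-range order. By part (b), the specimen has to be tilted only through an arbitrarily small
angle.
\end{rem}

\begin{prob}
Is there a number $k$ such that {\em every} set $U$ of $k$ directions in general position in $\R^3$ admits no $U$-pair? Together with
the planar results of~\cite{GG}, this would answer the last question of~\cite[Problem~2]{AG} for $d=3$. It would also be desirable to
find an explicit value of $\varepsilon$ in Theorem~\ref{main}, and the least possible $k$ in Theorem~\ref{delone}.
\end{prob}

\section*{Final remark}
The three-dimensional setting enters in Step~1 of the proof of Theorem~\ref{main}, which finds a scale at which a projection of $V$ is
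full-dimensional and contains no line in the limit. In higher dimensions, such a scale need not exist, and we do not settle the
existence problem for $\Z^d$ with $d\geq4$. Further, the finiteness of $V$ is used in Propositions~\ref{curved} and~\ref{nolowest} and in
the choice of the lowest level. We therefore make no claim about continuous $X$-rays of convex bodies.

\end{document}
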